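\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\proj}{\mathsf{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\op}{{\rm op}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\He}{{\rm He}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{Generalization error of kernel classifiers in the polynomial regime:\\ hypercontractivity and Gaussian fluctuations}
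\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take $n$ labeled points, uniform on the sphere or the hypercube in dimension $d$, and train a support vector machine with an inner-product kernel. In 1999, Dietrich, Opper and Sompolinsky used the replica method to predict the test error at each scale $n\asymp d^k$. Rigorous counterparts at all these scales have since been obtained for the square loss, where the estimator is explicit.

We determine the test error at every scale $n\asymp d^k$, $k\ge2$, for convex margin losses, including the hard margin, hinge and logistic losses. The labels may depend on the covariates in an arbitrary way, provided that they are not nearly separated by a polynomial of degree less than $k$. At a test point, the classifier behaves as a deterministic polynomial of degree $k$ plus independent Gaussian noise. The polynomial and the noise level minimize an explicit convex functional, in which the high-degree part of the kernel turns the loss into its Moreau envelope.

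For random teachers the functional is finite dimensional. It reduces to the Gaussian-feature formula for sign-symmetric teachers when $k=2$. For every $k\ge3$, that formula fails already for a noisy linear teacher.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Suppose we observe i.i.d.\ pairs $(x_i,y_i)$, $i\le n$, with $x_i\in\R^d$ and $y_i\in\{\pm1\}$, and want a function whose sign predicts a new label. Given a kernel $H$ with reproducing kernel Hilbert space $\cH$, a loss $\ell$ and $\lambda>0$, a kernel classifier is
\begin{equation}\label{eq:erm}
\hat f=\arg\min_{f\in\cH}\Big\{\sum_{i=1}^n\ell\big(y_if(x_i)\big)+\frac\lambda2\|f\|_\cH^2\Big\}.
\end{equation}
The loss $(1-t)_+$ gives the soft-margin support vector machine (SVM) \cite{CV}. The loss equal to $0$ for $t\ge1$ and to $\infty$ otherwise gives the hard-margin SVM. The loss $\log(1+e^{-t})$ gives kernel logistic regression. We study the test error $R(\hat f)=\P_{x,y}(y\hat f(x)\le0)$ when $n$ is a power of $d$. Two lines of work frame the problem.

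\medskip\noindent\emph{Replica predictions.}
For an inner-product kernel, polynomials of degree $k$ start to be learned when $n$ is of order $d^k$. Dietrich, Opper and Sompolinsky \cite{DOS} described this sequence of stages for the SVM and computed a learning curve in each of them. Their method is not rigorous. It treats projections of the feature vector as jointly Gaussian, although the $d^k$ features are functions of only $d$ variables.

\medskip\noindent\emph{Kernel matrix concentration.}
Mei, Misiakiewicz and Montanari \cite{MMM}, extending \cite{GMMM}, identified a general mechanism for the square loss. When the eigenfunctions are hypercontractive, the leading ones stay nearly orthonormal on the sample, while the rest of the kernel matrix is close to a multiple of the identity and acts as a ridge penalty. The risk is then read off the closed form of the estimator. No closed form is available for \eqref{eq:erm}.

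\medskip
This leaves three questions.
\begin{itemize}
\item[{\sf Q1.}] What is the test error of \eqref{eq:erm} when $n\asymp d^k$?
\item[{\sf Q2.}] What does the high-degree part of the kernel do to a non-quadratic loss, and in particular to the hard margin constraint?
\item[{\sf Q3.}] Can the features be replaced by Gaussian vectors?
\end{itemize}

\subsection{Summary of main results}

We first describe the setting informally. The covariates are uniform on the sphere or the hypercube. The kernel is $h(\ip{x}{x'}/d)$ with $h(t)=\sum_jh_jt^j$. The sample size is $\alpha$ times the dimension of the degree-$k$ eigenspace. Our only condition on the labels excludes near-perfect classification by a polynomial of lower degree.

We prove that, jointly with the test point $(x,y)$,
\begin{equation}\label{eq:informal}
\hat f(x)\approx \bar f(x)+\bar\tau G ,
\end{equation}
where $G$ is an independent standard Gaussian. The polynomial $\bar f$, of degree at most $k$, and the number $\bar\tau>0$ minimize the convex functional \eqref{eq:L} below. This has the following consequences.

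\begin{description}
\item[Learning curves.] The test error is $\P(y\bar f(x)+\bar\tau G\le0)+o(1)$. This holds for each sequence of label distributions, with no prior on the target and no low-dimensional structure.
\item[The kernel smooths the loss.] Degrees above $k$ replace $\ell$ by its Moreau envelope with parameter $\sum_{j>k}h_j/\lambda$. Although the hard-margin SVM classifies all training points correctly, it predicts as a polynomial trained with the squared hinge loss.
\item[Only the noise is Gaussian.] The variable $\bar f(x)$ is in general not Gaussian. For a random teacher, $\bar f$ is a polynomial in the harmonic components of the teacher, whereas a Gaussian-feature calculation keeps only its affine part.
\end{description}

The proof starts from the mechanism of \cite{MMM}. It removes the degrees above $k$ and leaves a loss with Lipschitz derivative. The main difficulty is then the Gaussian term in \eqref{eq:informal}, because most of the usual universality arguments need a central limit theorem for $\hat f(x)$ itself, which is false here.

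We show that the coefficients of $\hat f$ are H\"older continuous in the sample for the Hamming distance. Their fluctuations are therefore invisible to any fixed family of $e^{O(d^{k-1})}$ linear functionals. This suffices to bound all flattenings of the coefficient tensor, and hence to obtain a central limit theorem for $\hat f-\E\hat f$, whatever the mean may be.

\subsection{Related literature}

For the square loss, sample sizes between consecutive powers of $d$ are treated in \cite{GMMM,MMM}, and the scales $n\asymp d^k$ in \cite{Mis,HL,XHMLP}. Further replica results for SVMs appear in \cite{OU}. That adding a multiple of the identity to the kernel turns the hard margin into the squared hinge loss is classical \cite{CST}.

For general convex losses, the regime $n\asymp d$ is well understood, through Gaussian comparison inequalities \cite{TAH,MRSY}, leave-one-out arguments \cite{EK}, and universality theorems \cite{HL2,MS}. Our leave-one-out computation follows El Karoui \cite{EK}. The functional \eqref{eq:L} has the form familiar from \cite{TAH}, with a function in place of finitely many overlaps.

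The closest work is that of Wen, Hu, Lu, Fan and Misiakiewicz \cite{WHLFM}. They study random features with $n\asymp d^2$ and show that Gaussian equivalence fails for targets depending on a low-dimensional projection. They repair it by conditioning on that projection, using central limit theorems for Wiener chaos and a Lindeberg argument. We also use such a limit theorem. Descriptions of a predictor as a non-Gaussian mean plus Gaussian noise have appeared for other feature models in \cite{ML} and, in part heuristically, in \cite{YLTL}.

To our knowledge, {\sf Q1} had no rigorous answer for any $k\ge3$, nor for unstructured labels when $k=2$. We do not treat random features, or labels that are separable in degree below $k$, and we give no rates of convergence.

\subsection{Notations}

We write $\|\cdot\|$ for the Euclidean norm of a vector and for the $L^2$ norm of a function or random variable, and $\|\cdot\|_q$ for the $L^q$ norm. We set $t_\pm=\max(\pm t,0)$. Limits are taken as $d\to\infty$, and $o_\P$, $O_\P$ denote orders in probability. Constants $c,C>0$ do not depend on $d$ and may change between lines. The Moreau envelope of a convex function $L$ is
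\[
L_b(t)=\min_u\Big\{L(t+u)+\frac{u^2}{2b}\Big\},\qquad b>0 .
\]

\section{Generalization error of kernel classifiers}

Section \ref{sec:setting} introduces the setting, and Section \ref{sec:ass} the assumptions. Section \ref{sec:main} states the general theorem, and Section \ref{sec:examples} applies it to random teachers.

\subsection{Kernels and their spectral decomposition}\label{sec:setting}

Let $\cX$ be $\{\pm1\}^d$ or the sphere of radius $\sqrt d$ in $\R^d$, with the uniform measure. Then $L^2(\cX)=\bigoplus_jV_j$, where $V_j$ is spanned by the Walsh monomials, respectively the spherical harmonics, of degree $j$. Its dimension is $B_j=(1+o(1))d^j/j!$. Given an orthonormal basis $(Y_{js})_s$ of $V_j$, put
\[
Q_j(x,x')=\frac1{B_j}\sum_sY_{js}(x)Y_{js}(x') .
\]
This is a polynomial in $\ip x{x'}/d$, and $Q_j(x,x)=1$. We write $\proj_j$ for the orthogonal projection onto $V_j$, and apply it to any square integrable random variable defined jointly with $x$. The symbols $V_{<k}$, $V_{\le k}$, $\proj_{\le k}$ have the obvious meaning.

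Throughout, $k\ge2$ and $\lambda>0$ are fixed, and
\[
n/B_k\to\alpha\in(0,\infty).
\]
The pairs $(x_i,y_i)$ are i.i.d.\ copies of $(x,y)$, with $x$ uniform on $\cX$. The law of $y$ given $x$ may depend on $d$.

\subsection{Assumptions}\label{sec:ass}

\begin{assumption}[Kernel and loss]\label{ass:1}
\hfill
\begin{itemize}
\item[(a)] $H(x,x')=h(\ip x{x'}/d)$, where $h(t)=\sum_{j\ge0}h_jt^j$ is fixed, all $h_j\ge0$, and $h(1)<\infty$. Moreover $h_0,\dots,h_k>0$ and $h_{>k}:=\sum_{j>k}h_j>0$.
\item[(b)] $\ell:\R\to[0,\infty]$ is fixed, convex and lower semicontinuous, with $\ell(0)>0$ and $\ell(t)\to0$ as $t\to+\infty$.
\end{itemize}
\end{assumption}

Part (a) covers the Gaussian and Laplace kernels with bandwidth proportional to $\sqrt d$. Part (b) covers the three losses above, as well as the squared hinge and exponential losses.

\begin{assumption}[No separator of low degree]\label{ass:2}
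There is $c_0\in(0,1)$ such that, for all large $d$ and all $g\in V_{<k}$,
\[
\E\big[(yg(x))_-\big]\ge c_0\|g\| .
\]
\end{assumption}

This holds if $\P(y=1\mid x)$ is bounded away from $0$ and $1$, since hypercontractivity gives $\|g\|_1\ge c\|g\|$. It also holds for the noiseless teachers of Section \ref{sec:examples}. It keeps the low-degree part of $\hat f$, which is asymptotically unpenalized, from diverging.

\subsection{A general theorem}\label{sec:main}

Define
\[
\kappa=\frac{h_{>k}}{\lambda},\qquad \gamma=\frac{\lambda}{\alpha h_k},\qquad L=\ell_\kappa .
\]
Let $G\sim{\sf N}(0,1)$ be independent of $(x,y)$. For $f\in V_{\le k}$ and $\tau\ge0$, set
\begin{equation}\label{eq:L}
\cL(f,\tau)=\min_{\|U\|\le\tau/\sqrt\alpha}\E\,L\big(yf(x)+\tau G+U\big)+\frac\gamma2\big(\|\proj_kf\|^2+\tau^2\big),
\end{equation}
where $U$ ranges over square integrable functions of $(x,y,G)$. The constraint is jointly convex in $(\tau,U)$, so the first term is convex in $(f,\tau)$.

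\begin{proposition}[The population problem]\label{prop:pop}
Under Assumptions \ref{ass:1} and \ref{ass:2}, $\cL$ has a unique minimizer $(\bar f,\bar\tau)$. Write $\cL_*$ for the minimum. The following hold.
\begin{itemize}
\item[(a)] $\|\bar f\|\le C$ and $c\le\bar\tau\le C$.
\item[(b)] There is $b\in[c,C]$ such that, with $Z=y\bar f(x)+\bar\tau G$ and $\eta=L_b'(Z)$,
\begin{equation}\label{eq:fp}
\proj_{\le k}(y\eta)+\gamma\proj_k\bar f=0,\qquad b\big(\E L_b''(Z)+\gamma\big)=\frac1\alpha,\qquad \bar\tau^2=\alpha b^2\|\eta\|^2 .
\end{equation}
\item[(c)] For all $(f,\tau)$, $\ \cL(f,\tau)-\cL_*\ge c\max\big\{(\tau-\bar\tau)^2,\ \min(1,\|f-\bar f\|^4)\big\}$.
\end{itemize}
\end{proposition}

\begin{theorem}[Generalization error of kernel classifiers]\label{thm:main}
Under Assumptions \ref{ass:1} and \ref{ass:2}, problem \eqref{eq:erm} has a unique solution with high probability, and the following hold.
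\begin{itemize}
\item[(a)] (Training objective.) The minimum in \eqref{eq:erm} is $n(\cL_*+o_\P(1))$.
\item[(b)] (Law of the prediction.) We have $\|\hat f-\bar f\|=\bar\tau+o_\P(1)$. If the measurable functions $\psi_d(x,y,t)$ are bounded by $1$ and $1$-Lipschitz in $t$, then
\[
\E_{x,y}\,\psi_d\big(x,y,\hat f(x)\big)=\E\,\psi_d\big(x,y,\bar f(x)+\bar\tau G\big)+o_\P(1).
\]
\item[(c)] (Test error.) $R(\hat f)=\P\big(y\bar f(x)+\bar\tau G\le0\big)+o_\P(1)$.
\end{itemize}
\end{theorem}

The proofs are in Appendices \ref{app:pop}, \ref{app:main} and \ref{app:crit}. For the hard-margin SVM we may take $\lambda=1$. Then $L(t)=(1-t)_+^2/(2h_{>k})$, and
\[
\cL(f,\tau)=\frac1{2h_{>k}}\Big(\big\|(1-yf(x)-\tau G)_+\big\|-\frac\tau{\sqrt\alpha}\Big)_+^2+\frac{\|\proj_kf\|^2+\tau^2}{2\alpha h_k}.
\]
In this case part (a) determines the margin $1/\|\hat f\|_\cH$, through $\|\hat f\|_\cH^2=2n(\cL_*+o_\P(1))$.

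\subsection{Examples: random teachers}\label{sec:examples}

Fix $m\ge1$ and a measurable $\varpi:\R^m\to[0,1]$. Draw i.i.d.\ standard Gaussians $\xi_{js}$, and set
\[
z_j(x)=B_j^{-1/2}\sum_s\xi_{js}Y_{js}(x)\quad(1\le j\le m),\qquad \P(y=1\mid x)=\varpi(z(x)).
\]
The case $y={\rm sign}\sum_j\nu_jz_j(x)$ is a teacher of the type considered in \cite{DOS}. The case $m=1$ is a single-index model.

Let $z\sim{\sf N}(0,I_m)$ and $Y\in\{\pm1\}$, with $\P(Y=1\mid z)=\varpi(z)$. Give the normalized Hermite polynomial $\He_a(z)$, $a\in\mathbb N^m$, the \emph{weight} $|a|=\sum_jja_j$. Let $W_j$ be the span of those of weight $j$. Define $\cL^\infty(p,\tau)$ by \eqref{eq:L}, with $(z,Y)$ in place of $(x,y)$ and $W_j$ in place of $V_j$. This functional is finite dimensional and does not depend on $d$.

\begin{theorem}[Learning curves for random teachers]\label{thm:teacher}
Let Assumption \ref{ass:1} hold, and suppose that $|\E[Y\mid(z_j)_{j<k}]|<1$ almost surely. Then $\cL^\infty$ has a unique minimizer $(\bar p,\tau_\infty)$, and $\tau_\infty>0$. In probability over the teacher and the sample, the minimum in \eqref{eq:erm} divided by $n$ tends to $\min\cL^\infty$, and
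\[
R(\hat f)\to\P\big(Y\bar p(z)+\tau_\infty G\le0\big).
\]
\end{theorem}

For $y={\rm sign}\sum_j\nu_jz_j(x)$, the hypothesis holds as soon as $\nu_j\ne0$ for some $j\ge k$.

A calculation with Gaussian features sees the $z_j$ as linear statistics of independent Gaussian vectors, so products of the $z_j$ are not available to the classifier. We accordingly call the minimization of $\cL^\infty$ over \emph{affine} $p$ the Gaussian-feature formula.

\begin{corollary}[Validity of the Gaussian-feature formula]\label{cor}
In the setting of Theorem \ref{thm:teacher}, the following hold.
\begin{itemize}
\item[(a)] If $k=2$ and $\varpi(-z)=1-\varpi(z)$ almost everywhere, then $\bar p$ is linear and the formula is exact.
\item[(b)] Let $k\ge3$, $m=1$, and let $Y$ be ${\rm sign}(z_1)$ flipped with probability $\rho\in(0,1/2)$. Then $\bar p$ is not affine, for every admissible kernel and loss and every $\alpha$. The formula strictly overestimates the training objective.
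\end{itemize}
\end{corollary}

Theorem \ref{thm:teacher} and Corollary \ref{cor} are proved in Appendix \ref{app:teacher}. The cited results and standard facts that we use are stated in Appendix \ref{app:background}.

\appendix

\section{The population problem: Proof of Proposition \ref{prop:pop}}\label{app:pop}

\subsection{Proof of Proposition \ref{prop:pop}}

For $s>0$ we have $\ell_s(0)>0$ and $\ell_s(t)\to0$ as $t\to\infty$. Hence $\ell_s'(0)<0$, and this quantity is continuous in $s$. Also $\ell_s'$ is $s^{-1}$-Lipschitz, and $-\ell_s'(T)\le\ell_s(0)/T$ by convexity. So, uniformly for $s$ in a compact subset of $(0,\infty)$, there are $c_1,t_0,T>0$ with
\begin{equation}\label{eq:slope}
\ell_s'(t)\le-c_1\ \text{ for }t\le t_0,\qquad \ell_s'(T)\ge-c_1/2 .
\end{equation}
Recall that $L_b=\ell_{\kappa+b}$.

\step{Step 1. Existence.}
Write $f=g+\proj_kf$. By \eqref{eq:slope}, $L(t)\ge c_1t_-$. Assumption \ref{ass:2} then gives
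\[
\cL(f,\tau)\ge c_1c_0\|g\|-C\big(\|\proj_kf\|+\tau\big)+\frac\gamma2\big(\|\proj_kf\|^2+\tau^2\big).
\]
Since $\cL(0,0)=L(0)$, the minimization can be restricted to $\|f\|+\tau\le C$. A continuous convex functional of $(f,\tau,U)$ attains its minimum on a bounded closed convex subset of a Hilbert space. Fix a minimizer $(\bar f,\bar\tau,U)$, and write $\bar g=\bar f-\proj_k\bar f$.

\step{Step 2. The equations.}
Write $U=\bar\tau W$ with $\|W\|\le\alpha^{-1/2}$, and put $\eta=L'(Z+\bar\tau W)$. Stationarity in $f$ is the first equation in \eqref{eq:fp}. The derivative in $\tau$ at fixed $W$ is $\E[\eta(G+W)]+\gamma\bar\tau$.

If $\eta=0$, then $\proj_k\bar f=0$ and $\bar\tau=0$. Thus $L'(y\bar g)=0$ and $y\bar g>0$ almost surely, contradicting Assumption \ref{ass:2}. So $\eta\neq0$.

If $\bar\tau=0$, then $\eta$ is independent of $G$ and $W$ is arbitrary. The choice $W=-\eta/(\sqrt\alpha\|\eta\|)$ makes the derivative in $\tau$ negative, which is impossible. So $\bar\tau>0$, and optimality over the ball forces this same value of $W$.

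Define $b=\bar\tau/(\sqrt\alpha\|\eta\|)$, which is the third equation. Then $\eta=L'(Z-b\eta)$, that is, $\eta=L_b'(Z)$. Stationarity in $\tau$ reads $\E[G\eta]+\gamma\bar\tau=\bar\tau/(\alpha b)$. Gaussian integration by parts turns this into the second equation. As $0\le L_b''\le1/\kappa$, it follows that $b\in[c,C]$.

\step{Step 3. Lower bound on $\bar\tau$.}
By \eqref{eq:fp}, $\bar\tau+\|\proj_k\bar f\|\le C\|\eta\|$. By \eqref{eq:slope}, $\P(Z\le t_0)\le C\|\eta\|^2$. Hence
\[
\P(y\bar g\le0)\le\P(Z\le t_0)+\P\big(|y\proj_k\bar f+\bar\tau G|>t_0\big)\le C\|\eta\|^2 .
\]
The left side is at least $c_0^2$, by Assumption \ref{ass:2} and Cauchy--Schwarz. Therefore $\|\eta\|\ge c$ and $\bar\tau\ge c$.

\step{Step 4. Growth.}
Let $e=\cL(f,\tau)-\cL_*$. Strong convexity in $\tau$ gives $e\ge\gamma(\tau-\bar\tau)^2/2$. Since $L(t+u)\ge L_b(t)-u^2/(2b)$,
\[
\cL(f,\tau)\ge\cM(f,\tau):=\E L_b(yf+\tau G)-\frac{\tau^2}{2\alpha b}+\frac\gamma2\big(\|\proj_kf\|^2+\tau^2\big),
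\]
with equality at $(\bar f,\bar\tau)$. By \eqref{eq:fp}, $\bar f$ is a stationary point of $\cM(\cdot,\bar\tau)$.

Let $\Psi(t)=\E L_b(t+\bar\tau G)$. Then $\Psi''$ is the convolution of a Gaussian density with the measure ${\rm d}L_b'$, which has mass at least $c_1/2$ on $[0,T]$. So $\Psi''\ge c(M)>0$ on $[-2M,2M]$, for every $M$. For $v\in V_{\le k}$ with $\|v\|\le1$, we obtain
\[
\cM(\bar f+v,\bar\tau)-\cL_*\ge\frac{c(M)}2\,\E\big[v^2\,{\bf 1}\{|\bar f|\le M,\ |v|\le M\}\big]\ge\frac{c(M)}4\|v\|^2 .
\]
The last step holds for a large constant $M$, because the omitted part of $\E v^2$ is at most $C\|v\|_4^2/M\le C3^k\|v\|^2/M$.

On bounded sets $\cM$ is $C$-Lipschitz in $\tau$. Thus, if $\|f-\bar f\|\le1$ and $e\le1$, then $e\ge c\|f-\bar f\|^2-C\sqrt e$, and so $e\ge c\|f-\bar f\|^4$. Convexity of $\cL$ handles $\|f-\bar f\|>1$. This proves (c), and uniqueness follows. \qed

\subsection{Auxiliary lemma}

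The next lemma applies to any fixed convex $L\ge0$ with Lipschitz derivative.

\begin{lemma}[Approximate solutions]\label{lem:kkt}
Let $\mathcal S$ be $V_{\le k}$, or $g+V_k$ with $g\in V_{<k}$. Let $\proj$ be $\proj_{\le k}$ or $\proj_k$ accordingly. Take bounded sequences $f\in\mathcal S$, $\tau\ge0$, $b>0$, and assume $L\in C^2$ or $\tau>0$. Put $Z=yf+\tau G$ and $\eta=L_b'(Z)$, and suppose that
\[
\|\proj(y\eta)+\gamma\proj_kf\|\to0,\qquad b\big(\E L_b''(Z)+\gamma\big)\to\frac1\alpha,\qquad\tau^2-\alpha b^2\|\eta\|^2\to0 .
\]
Let $v=\E L(Z-b\eta)+\frac\gamma2(\|\proj_kf\|^2+\tau^2)$. Then $\cL(f,\tau)\le v+o(1)$. Moreover $\cL\ge v-o(1)$ uniformly on bounded subsets of $\mathcal S\times[0,\infty)$.
\end{lemma}

\begin{proof}
The second hypothesis implies $b\ge c$. The third gives $b\|\eta\|=\tau/\sqrt\alpha+o(1)$. So $-b\eta$ is within $o(1)$ of a feasible $U$, which proves the upper bound.

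Since $L'(Z-b\eta)=\eta$, convexity shows that the objective at any feasible $(f',\tau',U')$ is at least
\[
v+\ip{\proj(y\eta)+\gamma\proj_kf}{f'-f}+(\tau'-\tau)\big(\E[G\eta]+\gamma\tau\big)+\E[\eta U']+b\|\eta\|^2 .
\]
The inner product is $o(1)$. For the other terms, we have
\[
\E[G\eta]+\gamma\tau=\frac{\|\eta\|}{\sqrt\alpha}+o(1),\qquad\E[\eta U']\ge-\frac{\tau'\|\eta\|}{\sqrt\alpha},\qquad b\|\eta\|^2=\frac{\tau\|\eta\|}{\sqrt\alpha}+o(1).
\]
Their total contribution is at least $-o(1)$.
\end{proof}

\section{Generalization error: Proof of Theorem \ref{thm:main}}\label{app:main}

Let $D=B_k$ and $\phi=(Y_{ks})_{s\le D}$, so that $\|\phi(x)\|^2=D$ for every $x$. Put $\phi_i=\phi(x_i)$, and let $\Phi$ be the $n\times D$ matrix with these rows. For $g\in V_{<k}$ and $\theta\in\R^D$, define
\[
F(g,\theta)=\frac1n\sum_{i=1}^nL\big(y_i(g(x_i)+\ip\theta{\phi_i})\big)+\frac\gamma2\|\theta\|^2,\qquad\Gamma_n(g)=\min_\theta F(g,\theta).
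\]
Let $\hat\theta_g$ attain this minimum. Let $(f_g,\tau_g)$ minimize $\cL$ over $(g+V_k)\times[0,\infty)$, and call the value $\Gamma(g)$. Both minimizers are unique by strong convexity. The core of the argument is the following result, proved in Appendix \ref{app:crit}.

\begin{proposition}[The critical degree]\label{prop:crit}
Let $g=g_d\in V_{<k}$ be deterministic, with $\|g\|$ bounded.
\begin{itemize}
\item[(a)] $\Gamma_n(g)=\Gamma(g)+o_\P(1)$. For each fixed $t>0$ and all large $d$,
\[
\P\big(\Gamma_n(g)\le\Gamma(g)-t\big)\le\exp\big(-n^{1-1/(2k)}\big).
\]
\item[(b)] Theorem \ref{thm:main}(b) holds with $g+\ip{\hat\theta_g}\phi$, $f_g$, $\tau_g$ in place of $\hat f$, $\bar f$, $\bar\tau$.
\end{itemize}
\end{proposition}

Since the sequence $g_d$ is arbitrary, the bound in (a) is uniform over bounded sets of $g$.

\subsection{Proof of Theorem \ref{thm:main}}

\step{Step 1. The degrees above $k$.}
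By Appendix \ref{app:poly}, $H=\sum_j\mu_jQ_j$ with $\mu_j\ge0$, $\mu_j\to h_j$ and $\sum_j\mu_j=h(1)$. Thus $\|f\|_\cH^2=\sum_j(B_j/\mu_j)\|\proj_jf\|^2$. Let $H_{>r}=\sum_{j>r}\mu_jQ_j$, and let ${\bf H}_{>k}$ be the matrix of $H_{>k}$ on the sample. We claim that
\begin{equation}\label{eq:ident}
\|{\bf H}_{>k}-h_{>k}I\|_\op=o_\P(1),\qquad\sup_{j>k}\mu_j/B_j=o(1/n).
\end{equation}

The diagonal entries equal $\sum_{j>k}\mu_j$, which tends to $h_{>k}$. For $k<j\le2k$, the kernel $Q_j$ has constant diagonal, trace $1$ and operator norm $1/B_j=O(1/(nd))$. It satisfies the moment conditions of (F1) by hypercontractivity. Taking $p>2k$ in (F1), the off-diagonal part of its matrix has norm $o_\P(1)$.

The kernel $H_{>2k}$ is an orthogonal projection of $\sum_{j>2k}h_jt^j$, with $t=\ip x{x'}/d$. Hence
\[
\E H_{>2k}(x,x')^2\le h(1)^2\,\E t^{4k+2}=O(d^{-2k-1})=o(n^{-2}).
\]
This bounds the Frobenius norm of its off-diagonal part, and also its eigenvalues. So \eqref{eq:ident} holds.

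Write $f=g+\ip\theta\phi+f_>$ with $f_>\perp V_{\le k}$. The smallest value of $\|f_>\|_\cH^2$ compatible with given values $u\in\R^n$ on the sample is $u^\sT{\bf H}_{>k}^{-1}u$. In particular \eqref{eq:erm} is feasible with high probability, and then has a unique solution.

Let $nJ(g,\theta)$ be the minimum of its objective over $f_>$. Use \eqref{eq:ident}, the definition of $L=\ell_\kappa$, and $B_j/n\to0$ for $j<k$. All terms are nonnegative, so there is a sequence $\delta_d\to0$ such that, with high probability,
\begin{equation}\label{eq:J}
(1-\delta_d)F(g,\theta)\le J(g,\theta)\le(1+\delta_d)F(g,\theta)+\delta_d\|g\|^2\qquad\text{for all }g,\theta .
\end{equation}
Write $\hat f=\hat g+\ip{\hat\theta}\phi+\hat f_>$. Comparison with $(g,\theta)=(0,0)$ gives $\|\hat f\|_\cH^2=O_\P(n)$. By \eqref{eq:ident}, $\|\hat f_>\|=o_\P(1)$.

\step{Step 2. The degrees below $k$.}
Let $\bar g=\bar f-\proj_k\bar f$. Then $(f_{\bar g},\tau_{\bar g})=(\bar f,\bar\tau)$ and $\Gamma(\bar g)=\cL_*$. By \eqref{eq:J} and Proposition \ref{prop:crit}(a),
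\begin{equation}\label{eq:near}
\Gamma_n(\bar g)=\cL_*+o_\P(1),\qquad\Gamma_n(\hat g)\le F(\hat g,\hat\theta)\le\cL_*+o_\P(1).
\end{equation}

Since $\dim V_{<k}=O(n/d)$, (F2) shows that, with high probability, $n^{-1}\sum_ig(x_i)^2\le2\|g\|^2$ for all $g\in V_{<k}$. The function $\sqrt L$ is Lipschitz, because $L\ge0$ and $L'$ is Lipschitz. On this event, $\sqrt{F(\cdot,\theta)}$ and $\sqrt{\Gamma_n}$ are therefore $C$-Lipschitz on $V_{<k}$.

Fix $t\in(0,1]$. On the sphere $\|g-\bar g\|=t$ we have $\Gamma(g)\ge\cL_*+ct^4$, by Proposition \ref{prop:pop}(c). For any fixed mesh, this sphere has a net of size $\exp(O(n^{1-1/k}))$. Apply Proposition \ref{prop:crit}(a) on a fine enough net, and then the Lipschitz bound. With high probability, $\Gamma_n\ge\cL_*+ct^4/2$ on the whole sphere.

As $\Gamma_n$ is convex and $\Gamma_n(\bar g)=\cL_*+o_\P(1)$, the same bound holds outside the sphere. By \eqref{eq:near}, $\|\hat g-\bar g\|<t$ with high probability. Thus $\|\hat g-\bar g\|=o_\P(1)$.

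\step{Step 3. Conclusion.}
The Lipschitz bound now gives $F(\bar g,\hat\theta)=F(\hat g,\hat\theta)+o_\P(1)$. Together with \eqref{eq:near}, both quantities equal $\Gamma_n(\bar g)+o_\P(1)$. With \eqref{eq:J}, this proves (a).

Strong convexity gives $\|\hat\theta-\hat\theta_{\bar g}\|=o_\P(1)$, and so
\[
\big\|\hat f-\bar g-\ip{\hat\theta_{\bar g}}\phi\big\|=o_\P(1).
\]
Part (b) follows from Proposition \ref{prop:crit}(b). For (c), bound the indicator of $\{yt\le0\}$ above and below by Lipschitz functions. The approximation error is uniformly small, because $\bar\tau\ge c$. \qed

\section{The critical degree: Proof of Proposition \ref{prop:crit}}\label{app:crit}

We first reduce to a smoother loss. Replacing $L$ by $\E L(\cdot+\sigma G)$ changes $F$ and $\cL$ by at most $\sigma^2/(2\kappa)$, uniformly. By strong convexity, it moves $\hat\theta_g$, $f_g$ and $\tau_g$ by at most $C\sigma$. Since $\sigma$ is arbitrary, we may assume that $L\ge0$ is convex and that $L''$ is bounded and Lipschitz.

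We drop $g$ from the notation, so that $\hat\theta=\hat\theta_g$ in this appendix. Put
\[
r_i=y_i\big(g(x_i)+\ip{\hat\theta}{\phi_i}\big),\qquad s_i=L'(r_i),\qquad w_i=L''(r_i),
\]
\[
\hat A=\gamma nI+\sum_iw_i\phi_i\phi_i^\sT,\qquad\beta=\Tr\,\hat A^{-1}.
\]
The candidates for the deterministic parameters are
\[
\bar\theta=\E\hat\theta,\qquad f=g+\ip{\bar\theta}\phi,\qquad\tau^2=\E\|\hat\theta-\bar\theta\|^2,\qquad b=\E\beta .
\]
Note that $\beta\le D/(\gamma n)\le C$. By (F2), $\|\Phi\|_\op^2=O_\P(n\log n)$. The three auxiliary lemmas used below are in Section \ref{sec:aux}.

\subsection{Proof of Proposition \ref{prop:crit}}

\step{Step 1. Moment bounds.}
Let $\theta'$ minimize $F$ with the first sample deleted, and let
\[
r_i'=y_i\big(g(x_i)+\ip{\theta'}{\phi_i}\big).
\]
Comparison with $\theta=0$ bounds $\Gamma_n(g)$, $\|\hat\theta\|^2$ and $\|\theta'\|^2$ by $C(1+n^{-1}\sum_ig(x_i)^2)$. By hypercontractivity, all their moments are bounded. The same is true of $r_1'$, because $\theta'$ is independent of $x_1$.

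The gradient of the deleted objective vanishes at $\theta'$ and equals $-s_1y_1\phi_1/n$ at $\hat\theta$. Its monotonicity gives $s_1(r_1-r_1')\le0$, and hence $|s_1|\le|L'(r_1')|$. Strong convexity gives
\begin{equation}\label{eq:loo}
\|\hat\theta-\theta'\|\le\frac{|s_1|\sqrt D}{\gamma n}\le\frac{C|s_1|}{\sqrt n}.
\end{equation}
Thus $s_1$ and $r_1$ have bounded moments of all orders.

\step{Step 2. Stability and concentration.}
Let $\eps=1/(24k)$, and let $\cG$ be the set of samples for which $\|\Phi\|_\op^2\le n^{1+\eps}$ and $\max_i|r_i|\le n^\eps$. By Step 1, $\P(\cG)\to1$.

For $I\subseteq\{1,\dots,n\}$ with $|I|=m$, let $F^I$ be the objective with the samples in $I$ deleted. Let $\theta^I$ be its minimizer and $\Gamma^I$ its minimum. On $\cG$,
\[
\|\nabla F^I(\hat\theta)\|=\frac1n\Big\|\sum_{i\in I}s_iy_i\phi_i\Big\|\le Cn^{3\eps/2}\sqrt{m/n},\qquad\frac1n\sum_{i\in I}L(r_i)\le Cn^{2\eps}\,\frac mn .
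\]
By strong convexity, on $\cG$,
\begin{equation}\label{eq:stab}
\|\hat\theta-\theta^I\|\le Cn^{3\eps/2}\sqrt{m/n},\qquad\Gamma_n(g)-\Gamma^I\le Cn^{3\eps}\,m/n .
\end{equation}
Also $\Gamma_n(g)\ge\Gamma^I$ for \emph{every} sample, since $L\ge0$.

Two samples that agree outside $I$ share $F^I$. If both are in $\cG$, their values of $\hat\theta$ and of $\Gamma_n(g)$ therefore differ by at most $Cn^{3\eps}\sqrt{m/n}$.

The same bound holds for $\beta$. Indeed, changing one nonnegative weight $w_i$ by $\delta$ changes $\Tr\,\hat A^{-1}$ by at most $|\delta|D/(\gamma n)^2\le C|\delta|/n$. The samples in $I$ thus contribute at most $Cm/n$. As $L''$ is Lipschitz, the others contribute at most $Cn^{-1/2}\|\Phi\|_\op$ times the change in $\hat\theta$.

We apply Lemma \ref{lem:hamming} with $\Lambda=Cn^{3\eps}$, so that $n/\Lambda^4=cn^{1-1/(2k)}$. By Step 1, conditioning on $\cG$ changes the expectations involved by $o(1)$. With $\Delta=\hat\theta-\bar\theta$, we conclude:
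\begin{itemize}
\item[(i)] $\Gamma_n(g)$, $\beta$, and any $1$-Lipschitz function of $\hat\theta$ are within $o_\P(1)$ of their means. In particular $\|\Delta\|=\tau+o_\P(1)$.
\item[(ii)] For any deterministic family $\mathcal N$ of $\exp(O(d^{k-1}))$ vectors of bounded norm,
\[
\max_{v\in\mathcal N}|\ip\Delta v|=o_\P(1).
\]
\end{itemize}

\step{Step 3. The fluctuations are Gaussian.}
Recall the seminorm $\|\cdot\|_\flat$ of Lemma \ref{lem:clt}. Each flattening in its definition has both dimensions at most $d^{k-1}$. Its operator norm is at most twice a maximum over two $1/4$-nets. So (ii) gives $\|\ip\Delta\phi\|_\flat=o_\P(1)$.

Let $\tilde\Delta$ be an independent copy of $\Delta$. By (ii), applied conditionally on $\tilde\Delta$, we have $\ip\Delta{\tilde\Delta}=o_\P(1)$. Hence $\|\Delta-\tilde\Delta\|^2=2\tau^2+o_\P(1)$.

Let $\nu_x$ be the law of $\ip\Delta{\phi(x)}$ for a fixed point $x$, and let $\hat\nu_x$ be its characteristic function. For each $t\in\R$, apply Lemma \ref{lem:clt} to $t\ip\Delta\phi$ and to $t\ip{\Delta-\tilde\Delta}\phi$:
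\[
\E_x\big|\hat\nu_x(t)-e^{-t^2\tau^2/2}\big|^2=\E e^{{\rm i}t\ip{\Delta-\tilde\Delta}{\phi(x)}}-2e^{-t^2\tau^2/2}\,{\rm Re}\,\E e^{{\rm i}t\ip\Delta{\phi(x)}}+e^{-t^2\tau^2}\to0 .
\]
Integrate this against $e^{-t^2}{\rm d}t$. The $L^2(e^{-t^2}{\rm d}t)$ distance between characteristic functions metrizes weak convergence of probability measures. So, along any subsequence on which $\tau$ converges, $\nu_x$ converges weakly to the corresponding Gaussian, in probability over $x$. By hypercontractivity and Step 1, $\E\ip\Delta{\phi(x)}^4\le C$. Therefore, in the quadratic Wasserstein distance,
\begin{equation}\label{eq:W2}
\E_x\,\mathcal W_2\big(\nu_x,{\sf N}(0,\tau^2)\big)^2\to0 .
\end{equation}

By \eqref{eq:loo}, the same holds with $\theta'-\bar\theta$ in place of $\Delta$. Couple optimally given $(x_1,y_1)$, and multiply the Gaussian by $y_1$. This produces $G\sim{\sf N}(0,1)$, independent of $(x_1,y_1)$, such that
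\begin{equation}\label{eq:couple}
\|r_1'-Z\|\to0,\qquad Z=y_1f(x_1)+\tau G .
\end{equation}

\step{Step 4. Adding one sample.}
Let $A=\gamma nI+\sum_{i\ge2}L''(r_i')\phi_i\phi_i^\sT$, which is independent of $x_1$. Put
\[
q=\phi_1^\sT A^{-1}\phi_1,\qquad a_i=\phi_i^\sT A^{-1}\phi_1\quad(i\ge2).
\]
Conditionally on the other samples, $a_i$ is a polynomial of degree $k$ in $x_1$, with norm $\|A^{-1}\phi_i\|\le Cn^{-1/2}$. Hypercontractivity and \eqref{eq:loo} give
\begin{equation}\label{eq:a}
\sum_{i\ge2}a_i^4=O_\P(1/n),\qquad\sum_{i\ge2}(r_i-r_i')^2=O_\P(\log n).
\end{equation}
The second bound and the perturbation estimate of Step 2 yield $\Tr A^{-1}=\beta+o_\P(1)$. By Lemma \ref{lem:quad} and (i), $q=b+o_\P(1)$.

Define $\tilde s=L_q'(r_1')$ and $\tilde\theta=\theta'-\tilde sy_1A^{-1}\phi_1$. At $\tilde\theta$, the first sample has margin $r_1'-q\tilde s$, where the derivative of $L$ is $\tilde s$. Sample $i\ge2$ has margin $r_i'+\delta_i$, with $\delta_i=-\tilde sy_1y_ia_i$. The linear terms in the gradient cancel, leaving
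\[
n\nabla F(\tilde\theta)=\sum_{i\ge2}\big[L'(r_i'+\delta_i)-L'(r_i')-L''(r_i')\delta_i\big]y_i\phi_i .
\]
Its norm is at most $C\|\Phi\|_\op\,\tilde s^2(\sum_ia_i^4)^{1/2}=O_\P(\sqrt{\log n})$. So $\|\hat\theta-\tilde\theta\|=O_\P(\sqrt{\log n}/n)$, and $r_1=r_1'-q\tilde s+o_\P(1)$.

Let $\eta=L_b'(Z)$. Using \eqref{eq:couple}, continuity of the proximal map, and the moment bounds, we get
\begin{equation}\label{eq:cavity}
\|r_1-(Z-b\eta)\|\to0,\qquad\|s_1-\eta\|\to0,\qquad\|w_1-L''(Z-b\eta)\|\to0 .
\end{equation}

\step{Step 5. The three equations.}
Optimality of $\hat\theta$ reads $\gamma\hat\theta=-n^{-1}\sum_is_iy_i\phi_i$. Take expectations, and use \eqref{eq:cavity} together with Bessel's inequality $\|\E[\zeta\phi_1]\|\le\|\zeta\|$. This gives the first equation,
\begin{equation}\label{eq:E1}
\big\|\gamma\bar\theta+\E[\eta y_1\phi_1]\big\|\to0 .
\end{equation}

Next, let $\hat A_1=\hat A-w_1\phi_1\phi_1^\sT$ and $\hat q=\phi_1^\sT\hat A_1^{-1}\phi_1$. By the resolvent identity and \eqref{eq:a},
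\[
|\hat q-q|\le C\max_{i\ge2}|a_i|\,\Big(\sum_{i\ge2}(r_i-r_i')^2\Big)^{1/2}\,\big\|\Phi\hat A_1^{-1}\phi_1\big\|=O_\P(n^{-1/4}\log n).
\]
Expand $D=\Tr(\hat A^{-1}\hat A)$ and apply the Sherman--Morrison formula. By exchangeability,
\[
\frac Dn=\gamma b+\E\frac{w_1\hat q}{1+w_1\hat q}.
\]
By \eqref{eq:cavity} and the formula for $L_b''$ in Appendix \ref{app:moreau}, this is the second equation,
\begin{equation}\label{eq:E2}
b\big(\E L_b''(Z)+\gamma\big)\to1/\alpha .
\end{equation}

Finally, take the scalar product of the optimality condition with $\hat\theta$:
\[
\gamma\big(\|\bar\theta\|^2+\tau^2\big)=-\E\big[s_1(r_1-y_1g(x_1))\big]=-\E\big[\eta\,(y_1\ip{\bar\theta}{\phi_1}+\tau G-b\eta)\big]+o(1).
\]
The terms in $\bar\theta$ cancel by \eqref{eq:E1}. Integration by parts leaves $\tau^2(\E L_b''(Z)+\gamma)=b\|\eta\|^2+o(1)$. Multiplying by $\alpha b$ and using \eqref{eq:E2} gives the third equation, $\tau^2-\alpha b^2\|\eta\|^2\to0$.

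\step{Step 6. Conclusion.}
Lemma \ref{lem:kkt} applies with $\mathcal S=g+V_k$. By \eqref{eq:cavity}, its quantity $v$ satisfies
\[
\E\Gamma_n(g)=\E L(r_1)+\frac\gamma2\E\|\hat\theta\|^2=v+o(1).
\]
The pair $(f_g,\tau_g)$ is bounded, since $\Gamma(g)\le\cL(g,0)\le C$. Hence $\E\Gamma_n(g)$ and $\cL(f,\tau)$ both equal $\Gamma(g)+o(1)$. Strong convexity gives $\|f-f_g\|+|\tau-\tau_g|\to0$.

The first claim in (a) now follows from (i). Part (b) follows from (i) and \eqref{eq:W2}, because $\theta\mapsto\E\psi_d(x,y,g(x)+\ip\theta{\phi(x)})$ is $1$-Lipschitz.

For the lower tail, consider
\[
E=\cG\cap\{\Gamma_n(g)\ge\Gamma(g)-t/2\},\qquad E'=\{\Gamma_n(g)\le\Gamma(g)-t\}.
\]
We have $\P(E)\to1$. Suppose that a sample in $E$ and a sample in $E'$ agree outside $I$. The second one shows that $\Gamma^I\le\Gamma(g)-t$. Applying \eqref{eq:stab} to the first one gives $|I|\ge ctn^{1-3\eps}$. By (F3), $\P(E')\le2\exp(-ct^2n^{1-6\eps})$ for large $d$, which is smaller than required. \qed

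\subsection{Auxiliary lemmas}\label{sec:aux}

\begin{lemma}[H\"older functions of a sample]\label{lem:hamming}
Let $\P$ be a product measure on $n$ coordinates, and let $\P(\cG)\ge1/2$. Suppose that $X:\cG\to\R$ changes by at most $\Lambda\sqrt{m/n}$ between any two points of $\cG$ at Hamming distance $m$. Then, for all $t>0$,
\[
\P\Big(\cG\cap\big\{|X-\E[X\mid\cG]|\ge t+C\Lambda n^{-1/4}\big\}\Big)\le8e^{-nt^4/\Lambda^4}.
\]
\end{lemma}

\begin{proof}
Let $M$ be a median of $X$ given $\cG$. The set $\cG\cap\{X\le M\}$ has probability at least $1/4$. Its distance from $\cG\cap\{X\ge M+t\}$ is at least $nt^2/\Lambda^2$. Apply (F3), and argue symmetrically for the lower tail. Integrating the two tails gives $|\E[X\mid\cG]-M|\le C\Lambda n^{-1/4}$.
\end{proof}

Every $p\in V_k$ can be written uniquely as $p(x)=\ip T{x^{\otimes k}}$, where $T$ is symmetric and either vanishes on the diagonals (hypercube) or is traceless (sphere). Moreover $k!\,\|T\|_F^2=(1+o(1))\|p\|^2$. Let $T_{(r)}$ be $T$ arranged as a $d^r\times d^{k-r}$ matrix.

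\begin{lemma}[Central limit theorem]\label{lem:clt}
Let $\|p\|_\flat=\max_{1\le r<k}\|T_{(r)}\|_\op$. If $p=p_d\in V_k$ has bounded norm and $\|p\|_\flat\to0$, then
\[
\E e^{{\rm i}p(x)}-e^{-\|p\|^2/2}\to0 .
\]
\end{lemma}

\begin{proof}
We may assume that $\|p\|$ converges to a positive limit. Let $\zeta\sim{\sf N}(0,I_d)$. In both cases $\ip T{\zeta^{\otimes k}}$ lies in the $k$-th Wiener chaos and has kernel $T$. Its contractions have norms
\[
\|T_{(r)}^\sT T_{(r)}\|_F\le\|p\|_\flat\|T\|_F\to0 ,
\]
so it is asymptotically Gaussian by (F4).

On the sphere, take $x=\sqrt d\,\zeta/\|\zeta\|$ and use homogeneity. On the hypercube, coordinate $i$ has influence $k\,k!\,\|T(e_i,\cdot)\|_F^2\le C\|p\|_\flat^2$, and (F5) applies.
\end{proof}

Concentration of quadratic forms in $\phi(x)$ is known \cite{Mis}. Hypercontractivity gives a short proof.

\begin{lemma}[Quadratic forms]\label{lem:quad}
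For large $d$ and every symmetric matrix $M$,
\[
\|\phi^\sT M\phi-\Tr M\|\le3^{k/2}d^{-1/4}D\|M\|_\op .
\]
\end{lemma}

\begin{proof}
The function $u=\phi^\sT M\phi-\Tr M$ has mean zero and degree at most $2k$. Let $N=\E[u\,\phi\phi^\sT]$. Then
\[
\|u\|^2=\Tr(MN)\le\sqrt D\,\|M\|_\op\|N\|_F .
\]
On the other hand,
\[
\|N\|_F^2=D^2\,\E\big[u(x)u(x')Q_k(x,x')^2\big]=D^2\sum_{j=1}^{2k}\E[Q_k^2Q_j]\,\|\proj_ju\|^2 .
\]
For $1\le j\le2k$, hypercontractivity gives $|\E[Q_k^2Q_j]|\le\|Q_k\|_4^2\|Q_j\|\le3^kD^{-1}d^{-1/2}$. Combine the two displays.
\end{proof}

\section{Random teachers: Proofs of Theorem \ref{thm:teacher} and Corollary \ref{cor}}\label{app:teacher}

\subsection{Proof of Theorem \ref{thm:teacher}}

\step{Step 1. Weight becomes degree.}
Let $\psi\in L^2({\sf N}(0,I_m))$, and let $\psi_j$ be its projection onto $W_j$. We claim that, for each fixed $j$,
\begin{equation}\label{eq:weight}
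\E_\xi\big\|\proj_j[\psi\circ z]-\psi_j\circ z\big\|^2\to0 .
\end{equation}
For each fixed $x$, the vector $z(x)$ is standard Gaussian, so $\E_\xi\|\psi\circ z\|^2=\|\psi\|^2$. By density, it suffices to take $\psi=\He_a$. In that case
\[
\E_\xi\big[\psi(z(x))\,\psi(z(x'))\big]=\prod_iQ_i(x,x')^{a_i},
\]
and $\E_\xi\|\proj_j[\psi\circ z]\|^2$ is the coefficient of $Q_j$ in this product. By Appendix \ref{app:poly}, that coefficient tends to ${\bf1}\{j=|a|\}$. This proves \eqref{eq:weight}. The case $j=0$ says that $\E_x\psi(z(x))\to\E\psi(z)$ in probability.

\step{Step 2. Checking Assumption \ref{ass:2}.}
Let $\omega=\E[Y\mid(z_j)_{j<k}]$. The function $2\varpi-1-\omega$ has no component of weight below $k$. By \eqref{eq:weight}, uniformly over $g\in V_{<k}$ with $\|g\|=1$,
\[
2\E(yg)_-=\E|g|-\E[yg]\ge\E\big[(1-|\omega\circ z|)\,|g|\big]-o_\P(1).
\]
Hypercontractivity and the Paley--Zygmund inequality give $\P(|g|\ge1/2)\ge c_2>0$. Since $|\omega|<1$ almost surely, there is $\delta>0$ such that $\P_x(1-|\omega\circ z|<\delta)\le c_2/2$ with high probability. Thus Assumption \ref{ass:2} holds with high probability over the teacher, for a fixed $c_0$.

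Its analogue for $W_{<k}$ holds by compactness, since $\E(Yp)_-\ge\frac12\E[(1-|\omega|)|p|]>0$ for nonzero $p\in W_{<k}$. Apart from this analogue, Appendix \ref{app:pop} uses only the orthogonality of the spaces $V_j$ and the equivalence of the $L^4$ and $L^2$ norms on $V_{\le k}$. So Proposition \ref{prop:pop} holds for $\cL^\infty$. Let $(\bar p,\tau_\infty,b)$ be the resulting solution of \eqref{eq:fp}.

\step{Step 3. Transferring the solution.}
Put $f=\sum_{j\le k}\proj_j[\bar p_j\circ z]$. By \eqref{eq:weight}, $\|f-\bar p\circ z\|=o_\P(1)$. Let
\[
\psi(z)=\E\big[Y\,L_b'(Y\bar p(z)+\tau_\infty G)\mid z\big].
\]
The first equation in \eqref{eq:fp} says that $\psi_j=0$ for $j<k$ and $\psi_k=-\gamma\bar p_k$. By \eqref{eq:weight}, the triple $(f,\tau_\infty,b)$ satisfies the first hypothesis of Lemma \ref{lem:kkt}, with $\mathcal S=V_{\le k}$. The other two hypotheses, and the limit $v\to\min\cL^\infty$, follow from the case $j=0$ of \eqref{eq:weight}.

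These statements hold in probability over the teacher. Every subsequence has a further subsequence along which they hold almost surely, and along which we can condition on the teacher. Lemma \ref{lem:kkt} and Proposition \ref{prop:pop}(c) then give
\[
\cL_*\to\min\cL^\infty,\qquad\|\bar f-\bar p\circ z\|\to0,\qquad\bar\tau\to\tau_\infty .
\]
Theorem \ref{thm:main} and one more use of the case $j=0$ complete the proof. \qed

\subsection{Proof of Corollary \ref{cor}}

In both parts, the map $p(z)\mapsto-p(-z)$ preserves $\cL^\infty$. By uniqueness, $\bar p$ is odd.

(a) The space $W_{\le2}$ is spanned by $1$, $z_1$, $z_1^2$ and, if $m\ge2$, $z_2$. Its odd elements are linear.

(b) Suppose that $\bar p(z)=az$. Let $\Psi(t)=\E L_b(t+\tau_\infty G)$. By Appendix \ref{app:pop}, $\Psi'$ is negative and strictly increasing. The function $\psi$ of Step 3 is odd, and
\[
\psi(z)=(1-\rho)\Psi'(az)-\rho\,\Psi'(-az)\qquad\text{for }z>0 .
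\]
On $(0,\infty)$ it is strictly monotone if $a\ne0$, and a nonzero constant if $a=0$.

Since $k\ge3$ and $\bar p$ has no cubic term, the first equation in \eqref{eq:fp} gives $\E[\psi(z)z]=\E[\psi(z)z^3]=0$. The first identity forces $\psi$ to change sign at some $z_0>0$. Then $\psi(z)\,z\,(z^2-z_0^2)$ has a strict constant sign almost everywhere, but has mean zero. This is a contradiction.

So $\bar p$ is not affine. By uniqueness, the minimum over affine $p$ is strictly larger than $\min\cL^\infty$. \qed

\section{Technical background}\label{app:background}

\subsection{Polynomials on the sphere and the hypercube}\label{app:poly}

For a polynomial $p$ of degree at most $j$ and $q\ge2$, hypercontractivity \cite{Bon,Bec} states that $\|p\|_q\le(q-1)^{j/2}\|p\|$. We have $\E Q_j^2=1/B_j$. A kernel $K$ depending only on $\ip x{x'}$ acts on $V_j$ as multiplication by $\E[KQ_j]$.

With $t=\ip x{x'}/d$, the three-term recurrence is
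\[
tQ_j=\pi_jQ_{j-1}+(1-\pi_j)Q_{j+1},
\]
where $\pi_j=j/d$ on the hypercube and $\pi_j=j/(2j+d-2)$ on the sphere. Hence $Q_j\to t^j$ coefficientwise. Also $t^m=\sum_{j\le m}c_{mj}Q_j$, with $c_{mj}\ge0$, $\sum_jc_{mj}=1$ and $c_{mm}\to1$. By dominated convergence, $\mu_j=\sum_mh_mc_{mj}\to h_j$.

\subsection{Moreau envelopes}\label{app:moreau}

For a proper lower semicontinuous convex $L$, the envelope $L_b$ is convex, its derivative is $b^{-1}$-Lipschitz, and $(L_b)_{b'}=L_{b+b'}$.

If $L$ is differentiable, then $\eta=L_b'(t)$ is the unique solution of $\eta=L'(t-b\eta)$. Moreover $|\eta|\le|L'(t)|$ and $L_b(t)=L(t-b\eta)+b\eta^2/2$. The proximal point $t-b\eta$ is $1$-Lipschitz in $t$ and $|L'(t)|$-Lipschitz in $b$. If $L\in C^2$, then $L_b''(t)=w/(1+bw)$ with $w=L''(t-b\eta)$.

\subsection{Concentration inequalities and limit theorems}

\begin{itemize}
\item[(F1)] \cite[Appendix A.5, Proposition 5 of the first arXiv version]{MMM}. Let $K$ be a positive semidefinite kernel with integral operator $\mathbb K$. Suppose that, for each $q\ge1$,
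\[
\|K(x,x')\|_{2q}\le C_q\|K(x,x')\|,\qquad\|K(x,x)\|_q\le C_q\,\E K(x,x).
\]
Then, for i.i.d.\ points and each integer $p\ge1$, the matrix $(K(x_i,x_j){\bf1}_{i\ne j})_{i,j\le n}$ has expected operator norm at most
\[
C_p'\Big\{n\|\mathbb K\|_\op+\big(\|\mathbb K\|_\op\Tr(\mathbb K)\,n^{1+2/p}\log n\big)^{1/2}\Big\},
\]
where $C_p'$ depends only on $p$ and $C_p$.

\item[(F2)] \cite[Theorem 5.45]{Ver}. If $a_1,\dots,a_n\in\R^m$ are i.i.d.\ and isotropic with $\|a_i\|^2=m$, then
\[
\E\Big\|\frac1n\sum_ia_ia_i^\sT-I\Big\|_\op\le\max(\delta,\sqrt\delta),\qquad\delta=\frac{Cm\log n}{n}.
\]

\item[(F3)] Under a product measure on $n$ coordinates, two events at Hamming distance at least $m$ satisfy $\P(E)\P(E')\le e^{-m^2/n}$. This is the bounded differences inequality \cite{McD}, applied to both tails of the distance to $E$.

\item[(F4)] \cite{NP}. A sequence in the $k$-th Wiener chaos, $k\ge2$, whose variance converges and whose contractions of orders $1,\dots,k-1$ tend to zero, converges in law to a centered Gaussian.

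\item[(F5)] \cite{MOO}. Consider multilinear polynomials of bounded degree and unit variance whose largest influence tends to zero. The Kolmogorov distance between their laws under uniform signs and under standard Gaussian inputs tends to zero.
\end{itemize}

\end{document}
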